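\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Suspend}{\textsf{Suspend}}

\title{A Short Proof of the $\OO(\log n)$ Bound\\ for Online Machine Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine minimization, $n$ preemptible jobs are revealed at their
release dates and must meet their deadlines on as few machines as possible.
Chen, Megow and Schewior proved in 2014 that this problem admits an
$\OO(\log n)$-competitive algorithm. We give a self-contained proof that takes
about one page and yields the ratio $8\ln n+14$.

Our algorithm processes each job at a fixed rate and suspends it whenever the
time window of a much shorter job is open. It needs neither $n$ nor the optimum,
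and it applies the same rule to all jobs. A union bound shows that it meets
every deadline, and one weighted load argument bounds the number of machines.
\end{abstract}

\section{Introduction}

How many machines does a scheduler need in order to meet hard deadlines if it
cannot see the future? In the \emph{online machine minimization problem}, each
job is revealed at its release date and may be preempted and migrated. An
algorithm is compared with the smallest number $m$ of machines on which all $n$
jobs can be scheduled offline. This note gives an elementary proof that
$\OO(m\log n)$ machines suffice online.

\paragraph{Previous results.}
Phillips, Stein, Torng and Wein~\cite{PSTW} obtained the competitive ratio
$\OO(\log(p_{\max}/p_{\min}))$ for Least Laxity First, where $p_{\max}$ and
$p_{\min}$ are the extreme processing times. The ratio $\OO(\log n)$ is the main
general result of Chen, Megow and Schewior~\cite[Section~6]{CMS14}. Their proof
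guesses $m$ by doubling, analyzes Earliest Deadline First on loose jobs, and
repeatedly partitions the remaining tight jobs into chains. To bound the number
of chains, it establishes a min-max formula for $m$ and a theorem on how $m$
grows when laxities shrink.

The same authors later achieved $\OO(\log m)$~\cite{CMS18}. Azar and
Cohen~\cite{AC} improved this to $\OO(\log m/\log\log m)$, and Im, Moseley, Pruhs
and Stein~\cite{IMPS} to $\OO(\log\log m)$. As far as we know, it is still open
whether a constant is possible; see~\cite{Bid} for a recent account. Since
$m\le n$, each of these results implies the $\OO(\log n)$ bound. The most direct
such route that we know is the one in~\cite{CMS18}, on which the other two
build. It retains the doubling step and the separate analysis of loose jobs. For
tight jobs, it divides every laxity into budgets, traces a failed run backwards
to extract a ``critical pair'' of jobs and times, and proves a lower bound on $m$
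from such a pair.

\paragraph{Our contribution.}
We prove the theorem of~\cite{CMS14} for arbitrary instances, in the fully online
setting, without any of these components. What is new is the algorithm and its
analysis; the ratio is weaker than those of~\cite{CMS18,AC,IMPS}.

The simplification comes from a rule that never consults the state of the
schedule. The time reserved for a job in a slot is an explicit function of the
input seen so far. Hence there is no history to analyze: we check feasibility for
one job at a time and count machines at one time point at a time.

Several ingredients are borrowed. Paying for the entire windows of much shorter
jobs out of a job's laxity, and making these payments summable through
inverse-square allowances, are ideas from~\cite[Section~6]{CMS14}. Our
observation~\eqref{eq:forced} below is the immediate direction of the min-max
formula in that paper. Rates proportional to a job's density go back to the
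Average Rate algorithm of Yao, Demers and Shenker~\cite{YDS}, and we turn rates
into a schedule by McNaughton's rule~\cite{McN}.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:main} contains the
algorithm and its complete analysis. Section~\ref{sec:integral}, which is not
needed for the main theorem, gives a polynomial-time variant that preempts only
at integer times.

\section{Problem Definition and Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
We use the model of~\cite{CMS14}. An instance consists of jobs $1,\dots,n$,
numbered in order of release with ties broken arbitrarily. Job $j$ has an integer
release date $r_j$, deadline $d_j$ and processing time $p_j$, where
$1\le p_j\le d_j-r_j$. An online algorithm learns these values at time $r_j$. A
schedule is \emph{feasible} if it processes every job $j$ for $p_j$ time units
within $[r_j,d_j)$. At any moment, a machine works on at most one job and a job
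occupies at most one machine. Jobs may be interrupted at arbitrary times and
resumed on any machine. Let $m$ be the fewest machines that allow a feasible
schedule. An online algorithm is \emph{$c$-competitive} if it always produces a
feasible schedule on at most $cm$ machines.

\paragraph{Notation.}
The \emph{window} of $j$ is $I_j=[r_j,d_j)$, its length is $w_j=d_j-r_j$, and the
\emph{laxity} of $j$ is $\ell_j=w_j-p_j$. A feasible schedule leaves $j$
unprocessed for exactly $\ell_j$ time units of $I_j$. Therefore,
\begin{equation}\label{eq:forced}
  \text{it processes $j$ for at least $|X|-\ell_j$ time units in any interval
  $X\subseteq I_j$.}
\end{equation}
A \emph{slot} is an interval $[t,t+1)$ with integer $t$.

\paragraph{Sharing a slot.}
We include the proof of McNaughton's wrap-around rule for completeness.

\begin{lemma}[\cite{McN}]\label{lem:wrap}
Let $A$ be a set of jobs and let $\sigma_j\in[0,1]$ for $j\in A$. Then
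$\lceil\sum_{j\in A}\sigma_j\rceil$ machines suffice to process every $j\in A$
for $\sigma_j$ time units in a slot $[t,t+1)$.
\end{lemma}

\begin{proof}
Place half-open segments of lengths $\sigma_j$ end to end on the real line,
starting at $0$. If $i+u$ lies in the segment of $j$, where $i$ is an integer and
$u\in[0,1)$, let machine $i+1$ process $j$ at time $t+u$. No segment contains two
points with the same fractional part, so no job runs on two machines at once.
\end{proof}

\section{An $\OO(\log n)$-competitive Algorithm}\label{sec:main}

\subsection{Description}

The \emph{rate} of job $j$ is
\[
  \sigma_j=\min\Bigl\{1,\frac{2p_j}{w_j}\Bigr\}.
\]
We call $j$ \emph{suspended} at time $t$ if there is a job $k$, finished or not,
such that
\[
  t\in I_k \qquad\text{and}\qquad w_k\le\frac{\ell_j}{4k^2}.
\]
Let $A(t)$ be the set of jobs $j$ with $t\in I_j$ that are not suspended at $t$.

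\medskip
\noindent\textbf{Algorithm \Suspend:} In each slot $[t,t+1)$, reserve $\sigma_j$
time units for every job $j\in A(t)$, using Lemma~\ref{lem:wrap}. Process each
job during its reserved time until it is complete.
\medskip

Since windows have integer endpoints, $A(t)$ is constant within each slot. It
depends only on jobs released by time $t$, so the algorithm is online.

\subsection{Analysis}

\begin{theorem}\label{thm:main}
\Suspend{} is $(8\ln n+14)$-competitive for preemptive online machine
minimization.
\end{theorem}

We first show that suspensions cost a job at most half of its laxity, which its
rate makes up for.

\begin{lemma}\label{lem:feasible}
\Suspend{} completes every job by its deadline.
\end{lemma}

\begin{proof}
A job $k$ suspends $j$ for at most $\ell_j/(4k^2)$ time units. In total, $j$ is
thus suspended for at most $\sum_{k\ge1}\ell_j/(4k^2)\le\ell_j/2$ time units.
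Hence $j$ belongs to $A(t)$ in at least $w_j-\ell_j/2$ slots. This number is at
least $\max\{p_j,w_j/2\}=p_j/\sigma_j$, so at least $p_j$ time units are reserved
for $j$ within $I_j$.
\end{proof}

Next we bound the load at a time $t$. The idea is that every job in $A(t)$ forces
the optimum to work close to $t$, at some distance scale, and that these scales
differ by a factor of only $\OO(n^2)$. Weighting time by its inverse distance to
$t$ accounts for all scales at once.

\begin{lemma}\label{lem:load}
At every time $t$, we have $\sum_{j\in A(t)}\sigma_j\le(8\ln n+13)\,m$.
\end{lemma}

\begin{proof}
Assume $A(t)\neq\emptyset$, and let $\delta=w_k$ be the length of a shortest
window $I_k$ containing $t$. Every $j\in A(t)$ satisfies $w_j\ge\delta$. It also
satisfies $\ell_j<4k^2\delta\le4n^2\delta$, because $k$ does not suspend it.
Consequently,
\[
  x_j:=\min\bigl\{w_j,\max\{\delta,2\ell_j\}\bigr\}
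  \quad\text{satisfies}\quad \delta\le x_j\le 8n^2\delta .
\]
Since $x_j=w_j$ or $x_j\ge2\ell_j$, we also have
\begin{equation}\label{eq:rate}
  \frac{x_j-\ell_j}{x_j}\ \ge\ \min\Bigl\{\frac{p_j}{w_j},\frac12\Bigr\}
  \ =\ \frac{\sigma_j}{2}.
\end{equation}

Give each time $s$ the weight
\[
  \varphi(s)=
  \begin{cases}
    1/\max\{\delta,|s-t|\} & \text{if } |s-t|\le 8n^2\delta,\\
    0 & \text{otherwise.}
  \end{cases}
\]
Fix a feasible schedule on $m$ machines, and let $P_j$ be the set of times at
which it processes $j$. For $j\in A(t)$, choose an interval $X_j\subseteq I_j$ of
length $x_j$ that contains $t$. Then $\varphi\ge1/x_j$ on $X_j$, and
$|P_j\cap X_j|\ge x_j-\ell_j$ by~\eqref{eq:forced}. Together
with~\eqref{eq:rate}, this gives $\int_{P_j}\varphi\ge\sigma_j/2$. No time lies
in more than $m$ of the sets $P_j$, so
\[
  \sum_{j\in A(t)}\sigma_j
  \ \le\ 2\sum_{j\in A(t)}\int_{P_j}\varphi
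  \ \le\ 2m\int_{-\infty}^{\infty}\varphi
  \ =\ 4m\bigl(1+\ln(8n^2)\bigr)
  \ \le\ (8\ln n+13)\,m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The schedule is feasible by Lemma~\ref{lem:feasible}. By Lemmas~\ref{lem:wrap}
and~\ref{lem:load}, no slot uses more than
$\lceil(8\ln n+13)\,m\rceil\le(8\ln n+14)\,m$ machines.
\end{proof}

\section{Preempting at Integer Times}\label{sec:integral}

The set $A(t)$ changes at most $2n$ times, and each new pattern of reservations
can be computed in polynomial time. However, a job of rate less than $1$ is
preempted in every slot in which it runs. If this is undesirable, such jobs can
be handled separately by standard means: the deadline-monotonic priority
rule~\cite{LW}, and doubling as in~\cite{CMS14,Bid}. Here we use Horn's result
that the offline optimum can be computed in polynomial time~\cite{Horn}.

\begin{theorem}
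There is a polynomial-time $(8\ln n+37)$-competitive algorithm that changes its
assignment of jobs to machines only $\OO(n)$ times, always at integer times.
\end{theorem}

\begin{proof}
Run \Suspend{} on the instance formed by the jobs with $p_j>w_j/2$. All their
rates are $1$, so each job in $A(t)$ simply occupies one machine. By
Lemmas~\ref{lem:feasible} and~\ref{lem:load}, they are scheduled feasibly on at
most $(8\ln n+13)\,m$ machines.

Put every other job $j$ into \emph{pool} $i$, where $i\ge0$ is the least integer
such that the jobs released by time $r_j$ can be scheduled on $2^i$ machines.
Then pool $i$ as a whole can be scheduled on $2^i$ machines, and $2^i<2m$ for
every nonempty pool. Give pool $i$ its own $6\cdot2^i$ machines; this takes fewer
than $24m$ machines in total. Among the unfinished jobs of a pool whose windows
contain the current time, run as many as possible, preferring shorter windows and
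breaking ties by index.

Suppose that a job $j$ in pool $i$ misses its deadline. Then it waits for more
than $\ell_j\ge w_j/2$ time units in $I_j$. While it waits, all $6\cdot2^i$
machines process jobs whose windows meet $I_j$ and have length at most $w_j$.
These jobs have total processing time greater than $3w_j\cdot2^i$, and their
windows lie in the interval $[r_j-w_j,d_j+w_j)$ of length $3w_j$. This is
impossible, since the pool can be scheduled on $2^i$ machines.

Finally, the assignment changes only at release dates, deadlines and completion
times. There are at most $3n$ of these, all of them are integers by induction,
and each update takes polynomial time.
\end{proof}

\section{Concluding Remarks}

The number of jobs enters our analysis in one place. Job $k$ may use up only a
$1/(4k^2)$ fraction of another job's laxity, which leaves $\OO(\log n)$ distance
scales in Lemma~\ref{lem:load}. The algorithms of~\cite{CMS18,AC,IMPS} avoid any
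dependence on $n$ by tracking how each job has spent its laxity. It would be
interesting to know whether a ratio depending only on $m$ can be obtained by a
rule that, like ours, ignores the state of the schedule.

\end{document}
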